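\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\etal{{et~al.}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\lp}{\textsf{LP}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\load}{{\rm load}}
\newcommand{\mst}{{\rm MST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\title{\textsc{A Constant-Factor Approximation for\\ Connected Sensor Cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the connected sensor cover problem, we are given weighted sensors and target
points in the plane, and we seek a cheapest set of sensors that covers all targets
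and has a connected communication graph. We give a randomized polynomial-time
algorithm whose approximation ratio is an absolute constant. Earlier ratios, even
for unit weights, were polylogarithmic, or grew with the link radius or with the
ratio of the sensing range to the communication range. Our algorithm allows
arbitrary weights and a different sensing range for every target.

The proof has two parts. A dynamic program over Voronoi diagrams approximately
solves a linear program with one variable per connected set of sensors.
A double sampling argument then rounds the solution with constant loss.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{connected sensor cover} (CSC) consists of a set $V$ of $n$
\emph{sensors} with nonnegative weights and a set $T$ of $k$ \emph{targets}, all
of them points in the plane. Two sensors can communicate if their distance is at
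most~$1$, which defines a unit disk graph $G$ on $V$. A sensor \emph{covers} a
target if their distance is at most the \emph{sensing range} $R$. The goal is to
find a set of sensors of minimum weight that covers every target and induces a
connected subgraph of $G$. The problem was introduced by Gupta~\etal~\cite{GZDG06}
as a model for saving energy in wireless networks. It is NP-hard, since the case
$T=V$ and $R=1$ is connected domination in unit disk graphs~\cite{CCJ90}.

Without the connectivity requirement, CSC is a weighted hitting set problem for
disks, which has a constant-factor approximation~\cite{CGKS12}. Connecting a given
set of sensors is a Steiner tree problem, which has one too. However, the two
tasks cannot be performed one after the other: two sensors that cover the same
target may be arbitrarily far apart in $G$, so a cheap cover may be very expensive
to connect.

\paragraph{Related work.}
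Most known bounds concern unit weights. The \emph{link radius} $\Lambda$ is the
largest hop distance in $G$ between two sensors whose sensing disks intersect.
Gupta~\etal~\cite{GZDG06} obtained the ratio $O(\Lambda\log n)$.
Wu~\etal~\cite{WDW+13} improved this to $O(\Lambda)$, and also obtained a
polylogarithmic ratio independent of $\Lambda$. Funke~\etal~\cite{FKK+07} achieved
constant ratios by relaxing the coverage requirement. Huang, Li, and
Shi~\cite{HLS} gave an $O(R^2)$-approximation for $R\geq 1$, which is a constant
when $R$ is bounded. They left the weighted problem for future work. For weighted
connected domination in unit disk graphs, Amb\"uhl~\etal~\cite{AEMN06} gave a
constant ratio, and a PTAS has recently been announced~\cite{CDS26}.

CSC is closely related to the \emph{group Steiner tree} problem, where a tree in
an edge-weighted graph must meet each of $k$ given vertex sets. Bateni~\etal~\cite{BDHM16}
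gave a PTAS for planar graphs in which the groups correspond to faces. For tours
that may move freely in the Euclidean plane, constant ratios are due to
Mitchell~\cite{Mi10} for disjoint connected regions, and to Dumitrescu and
T\'oth~\cite{DT17} for arbitrary disks. In CSC the groups overlap, the tree can
pass through them, and the cost of travel is not Euclidean.

\paragraph{Degree of approximation.}
Every connected unit disk graph has a spanning tree of bounded degree, so weighted
CSC reduces to group Steiner tree with a constant loss. Hajiaghayi and
Yun~\cite{HY26} recently improved the ratio for that problem to $O(\log n\log k)$,
and Belgi and Nutov~\cite{BN26} to $O(\log\min\{n,k\}\log k)$. To our knowledge,
this is the best previous polynomial-time guarantee for CSC without assumptions on
$R$ or $\Lambda$. The reduction cannot give much more: for fixed $\gamma>0$, group
Steiner tree has no $O(\log^{2-\gamma}k)$-approximation unless NP has
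quasi-polynomial Las Vegas algorithms~\cite{HK03}.

\paragraph{Our results.}
We remove the dependence on $n$, $k$, $R$, and $\Lambda$. We work in a more general
setting where each target $t$ has its own range $R_t$, and a sensor $v$ covers $t$
if $|vt|\leq R_t$. All input numbers are rational.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a feasible instance of
connected sensor cover with arbitrary nonnegative weights and arbitrary ranges
$R_t$, returns a connected cover whose expected weight is $O(1)$ times the minimum.
\end{theorem}

The output is always feasible, and by repetition the guarantee can be made to hold
with high probability. Covering a polygonal area with a common range $R$ reduces to
covering one target in each cell of the arrangement of sensing disks~\cite{HLS}, so
the theorem applies to that version as well. The constant is very large, and we have
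not tried to reduce it.

\section{Preliminaries}\label{sec:prelim}

We may assume that the sensors are distinct points and that the weights $w(v)$ are
integers. A set of sensors is \emph{connected} if it is nonempty and induces a
connected subgraph of $G$. We write $N[A]$ for the set of sensors that belong to $A$
or have a neighbor in $A$. Edges of $G$ are drawn as straight segments.

\paragraph{Spanning trees and Delaunay graphs.}
The \emph{diametral disk} of a segment is the closed disk with that segment as a
diameter. We use two standard facts (see~\cite[Ch.~7 and~9]{BCK+08}), neither of
which needs general position.

\begin{enumerate}\itemsep 2pt
\item[(F1)] Let $S$ be a connected set, and let $\mst(S)$ be a fixed Euclidean
minimum spanning tree of $S$. Then $\mst(S)$ is a subgraph of $G$ of maximum degree
at most $6$, and the diametral disk of each of its edges contains no third point of $S$.

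\item[(F2)] The \emph{Delaunay graph} of a finite point set $U$ joins two points if
their Voronoi cells share a side of positive length. It is planar, and the points of
$U$ in any closed disk induce a connected subgraph. If the diametral disk of $uv$
contains no third point of $U$, then $uv$ is a Delaunay edge, and its midpoint lies
in the relative interior of the common side.
\end{enumerate}

\paragraph{Definitions.}
We try every sensor as the \emph{root} $r$, a sensor that the solution must contain.
We restrict $V$ to the component of $r$, and skip $r$ if this component does not cover
all targets. We pay for $r$ and put $w(r)=0$. A \emph{rooted set} is a connected set
that contains $r$.

Give each edge $uv$ of $G$ the \emph{length} $\ell(uv)=w(u)+w(v)$, and let $d$ be the
resulting shortest-path distance. Euclidean distance is always written $|uv|$.
A path with at least one edge has weight at most its length. In particular,
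$w(u)\leq d(u,v)$ whenever $u\neq v$. By (F1),
\begin{equation}\label{eq:mst}
\ell(\mst(S))\leq 6\,w(S)\quad\text{for every connected set } S.
\end{equation}

The \emph{height} of a sensor $v$ is $h(v)=d(r,v)$. The sensors of height $0$ form a
rooted set of weight $0$, called the \emph{core}. A target is deleted as soon as the
core covers it. To \emph{buy} a rooted set $X$ means to pay $w(X)$ and set the weights
of its sensors to $0$, so that $X$ joins the core. All notation refers to the current
weights and the remaining targets. When no target remains, the core is a connected
cover whose original weight is at most the total amount paid.

Put $B(v,\rho)=\{u\in V: d(u,v)\leq\rho\}$ and $\eps=1/16$. The \emph{local ball} of $v$ is
\[ W(v)=B(v,\eps h(v)). \]
A sensor $v$ outside the core is \emph{light} if $w(v)\leq\eps h(v)$, and \emph{heavy}
otherwise. If $v$ is heavy, then $W(v)=\{v\}$. For a connected set $S$, let
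$\widehat S$ be the rooted set obtained by adding a shortest path from $r$ to $S$. Then
\begin{equation}\label{eq:hat}
w(\widehat S)\leq w(S)+2h(v)\quad\text{whenever } S\subseteq W(v).
\end{equation}

A \emph{fractional cover} $z$ assigns a number $z_X\geq0$ to each rooted set $X$ so
that, for every target $t$, the sum of $z_X$ over the sets covering $t$ is at least $1$.
Put $\cost(z)=\sum_X z_Xw(X)$, and let $\lp$ be the minimum cost of a fractional cover.
Clearly $\lp$ is at most the weight of any rooted set that covers all targets, and
buying a set never increases $\lp$. While a target remains, we have $1\leq\lp\leq w(V)$,
because a rooted set of weight $0$ lies in the core. The \emph{load} of a set
$A\subseteq V$ is
\[ \load_z(A)=\sum_{X:\;X\cap N[A]\neq\emptyset} z_X. \]

\paragraph{Algorithm outline.}
The algorithm works in rounds. In expectation, each round pays $O(\lp)$ and halves
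$\lp$. We first buy a \emph{backbone} (Section~\ref{sec:backbone}), after which no
local ball of a light sensor separates a target from the root. A prize-collecting
version of CSC can then be approximated inside each local ball
(Section~\ref{sec:circuits}), and this yields a fractional cover $z$ of cost $O(\lp)$
(Section~\ref{sec:fractional}). A second backbone makes the load of each such ball
small. Finally, we buy a random sample of sets drawn according to $z$
(Section~\ref{sec:sampling}).

Section~\ref{sec:backbone} adapts a technique of Dumitrescu and T\'oth~\cite{DT17},
which uses the stratified grids of Mitchell~\cite{Mi10}: connect a greedily chosen
family of disjoint balls, and then work with pieces whose size is proportional to their
distance from the resulting network. Dynamic programming over Voronoi diagrams was
used by Marx and Pilipczuk~\cite{MP22}, and Biedl~\etal~\cite{BCF+25} analyzed a dynamic
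program over self-crossing walks by means of winding numbers. Our rounding combines the
forcing step of quasi-uniform sampling~\cite{CGKS12,Va10} with the double sampling
argument for $\eps$-nets~\cite{HW87}.

\section{Pieces and Backbones}\label{sec:backbone}

We first cut a rooted set into local pieces that can afford their own paths to the
root. Put $K=7+144/\eps$.

\begin{lemma}\label{lem:pieces}
Every rooted set $X$ contains pairwise disjoint sets, called its \emph{pieces}, with the
following properties.
\begin{enumerate}\itemsep 0pt
\item[{\rm (i)}] Each piece $P$ is the vertex set of a subtree of $\mst(X)$, and
$P\subseteq W(v_P)$ for some sensor $v_P\in P$ outside the core.
\item[{\rm (ii)}] Every target covered by $X$ is covered by a piece.
\item[{\rm (iii)}] $\sum_P\bigl(7w(P)+2h(v_P)\bigr)\leq K\,w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $\mst(X)$ at $r$, and let $e_v$ be the edge from $v\neq r$ to its parent. Process
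the vertices bottom-up. When $v$ is processed, let $a(v)$ be the total length of the
edges below $v$ that are still connected to $v$. If $v\neq r$ and
$a(v)+\ell(e_v)\geq\eps h(v)/12$, delete $e_v$.

Suppose that a child $u$ of $v$ stays attached. Then $\ell(e_u)\leq h(u)/2$, and since
$h(u)\leq h(v)+\ell(e_u)$, we get $h(u)\leq2h(v)$. Hence
$a(u)+\ell(e_u)\leq\eps h(v)/6$. There are at most six children, so
$a(v)\leq\eps h(v)$. Thus each final component $P$ lies in $W(v_P)$, where $v_P$ is its
topmost vertex.

Summing the deletion condition over the topmost vertices other than $r$ counts each
edge at most once. By~\eqref{eq:mst}, we obtain $\sum_Ph(v_P)\leq72\,w(X)/\eps$, which
gives (iii). Finally, discard the components with $h(v_P)=0$. They lie in the core and
cover no target.
\end{proof}

A piece $P$ is called light or heavy according to the type of $v_P$. A heavy piece
consists of a single sensor.

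The next lemma shows that one cheap purchase eliminates local balls of large load at
all scales at once. The algorithm does not need to know the fractional cover in its statement.

\begin{lemma}\label{lem:backbone}
Let $\cU$ be a fixed family of subsets of $V$ with a polynomial-time membership test.
Suppose that there are $\delta>0$ and a fractional cover $z$ with $\load_z(A)\geq\delta$
for all $A\in\cU$. Then we can find in polynomial time a rooted set $F$ with
$w(F)\leq168\,\cost(z)/\delta$ such that, after $F$ is bought, $W(v)\notin\cU$ for every
light sensor $v$.
\end{lemma}

\begin{proof}
For $v\neq r$, let $\rho(v)$ be the least $\rho\geq w(v)$ with $B(v,\rho)\in\cU$, if
there is one. Only $w(v)$ and the distances from $v$ need to be tested. Put $\rho(r)=0$.
Starting with $I=\emptyset$, scan the sensors $v\neq r$ for which $\rho(v)$ exists in
nondecreasing order of $\rho(v)$, and insert $v$ into $I$ if $d(v,I\cup\{r\})>12\rho(v)$.
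At the end,
\begin{align}
d(u,v)&\geq6\bigl(\rho(u)+\rho(v)\bigr)&&\text{for distinct } u,v\in I\cup\{r\},\label{eq:far}\\
d(v,I\cup\{r\})&\leq12\rho(v)&&\text{whenever $\rho(v)$ exists.}\label{eq:near}
\end{align}
Take a minimum spanning tree of $I\cup\{r\}$ with respect to $d$, rooted at $r$, and let
$p(v)$ be the length of the edge from $v\in I$ to its parent. Let $F$ consist of $r$ and
of shortest paths realizing these edges. Then $w(F)\leq\sum_{v\in I}p(v)$.

\smallskip\noindent\emph{Weight of $F$.}
Fix a rooted set $X$. Around each $s\in X$, divide the plane into six cones of angle
$60^\circ$. In each cone, select a neighbor of $s$ of minimum weight, provided that this
weight is less than $w(s)$. Adding the selected sensors to $X$ gives a rooted set $X^+$
with $w(X^+)\leq7w(X)$. We claim that
\begin{equation}\label{eq:plus}
d(u,X^+)\leq2w(u)\quad\text{for every } u\in N[X].
\end{equation}
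Indeed, let $u$ be a neighbor of $s\in X$. If $w(s)\leq w(u)$, use the edge $us$.
Otherwise, a sensor of weight at most $w(u)$ was selected in the cone containing $u$,
and it is equal or adjacent to $u$.

Let $I_X$ be the set of $v\in I$ such that $X$ meets $N[B(v,\rho(v))]$. Every sensor in
$B(v,\rho(v))$ has weight at most $\rho(v)$. By~\eqref{eq:plus}, each $v\in I_X$ therefore
has a representative $x_v\in X^+$ with $d(v,x_v)\leq3\rho(v)$. Put $x_r=r$. For distinct
$u,v\in I_X\cup\{r\}$, inequality~\eqref{eq:far} gives $d(u,v)\leq d(x_u,x_v)+d(u,v)/2$,
that is, $d(u,v)\leq2d(x_u,x_v)$. Order the representatives along a tour that traverses
each edge of $\mst(X^+)$ twice. This gives a spanning path of $I_X\cup\{r\}$ of length at most
$4\,\ell(\mst(X^+))\leq168\,w(X)$.

If we replace the parent edges of the vertices in $I_X$ by this path, then $I\cup\{r\}$
stays connected. By the minimality of the spanning tree, $\sum_{v\in I_X}p(v)\leq168\,w(X)$.
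Consequently,
\[
\delta\sum_{v\in I}p(v)\leq\sum_{v\in I}p(v)\,\load_z\bigl(B(v,\rho(v))\bigr)
=\sum_Xz_X\sum_{v\in I_X}p(v)\leq168\,\cost(z).
\]

\smallskip\noindent\emph{Effect of buying $F$.}
Use primes for quantities after the purchase, and let $v$ be light at that time. A path
from $v$ of new length at most $\eps h'(v)$ cannot reach $F$, which lies in the new core.
Its length has therefore not changed. Hence $W'(v)=B(v,\eps h'(v))$, and also
$w(v)=w'(v)\leq\eps h'(v)$. If $W'(v)\in\cU$, then $\rho(v)\leq\eps h'(v)$,
and~\eqref{eq:near} gives $h'(v)\leq12\eps h'(v)$. This is impossible, since $h'(v)>0$.
\end{proof}

\section{Circuits in Voronoi Diagrams}\label{sec:circuits}

Call a set $A\subseteq V$ \emph{avoidable} if, for every target $t$, the graph $G-N[A]$
contains a path from $r$ to a sensor that covers $t$. This can be tested in polynomial
time. If $A$ is not avoidable, then for some target every rooted set that covers it meets
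$N[A]$. Therefore
\begin{equation}\label{eq:unavoidable}
\load_z(A)\geq1\quad\text{if $A$ is not avoidable and $z$ is a fractional cover.}
\end{equation}

Throughout this section, fix a nonempty avoidable set $A$ and rational \emph{prizes}
$\pi_t\geq0$ for the targets. Write $\pi(S)$ for the total prize of the targets covered
by $S$, and $\overline\pi(S)$ for the total prize of the other targets. Let $Q$ be an
axis-parallel square that contains all sensors and targets in its interior. We use
avoidability only through the following observation.

\begin{lemma}\label{lem:curve}
If $S\subseteq A$ does not cover a target $t$, then some curve from $r$ to $t$ in the
interior of $Q$ is disjoint from all edges of $G[S]$.
\end{lemma}

\begin{proof}
Follow a path in $G-N[A]$ from $r$ to a sensor $s$ that covers $t$, and then follow the
segment $st$. Suppose that this curve meets an edge $uv$ of $G[S]$ at a point $x$.

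If $x$ lies on the path, then $x$ is within Euclidean distance $1/2$ of a vertex of the
path, and within distance $1/2$ of $u$ or $v$. That vertex belongs to $N[A]$, a contradiction.
If $x$ lies on $st$, then $|ts|\leq R_t<|tu|$ gives
\[ |sx|=|ts|-|tx|<|tu|-|tx|\leq|ux|. \]
Hence $|sv|\leq|sx|+|xv|<|uv|\leq1$ and $s\in N[A]$, again a contradiction.
\end{proof}

A set $S$ covers a target if and only if the sensor of $S$ nearest to that target does.
Thus $\overline\pi(S)$ is a sum of contributions from the Voronoi cells of $S$. We now
define walks that add up such contributions one triangle at a time.

Let $Z$ consist of the corners of $Q$, the midpoints of pairs of sensors, the points
where their perpendicular bisectors meet $\partial Q$, and those circumcenters of
triples of sensors that lie in $Q$. Then $|Z|=O(n^3)$. To break ties, say that a triangle
\emph{holds} a point $x$ if $x+(\eta,\eta^2)$ lies in its interior for all sufficiently
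small $\eta>0$. If finitely many triangles tile $Q$, then each interior point of $Q$ is
held by exactly one of them.

A \emph{state} is a pair $(u,p)\in A\times Z$. There are two kinds of \emph{moves} between states.
\begin{itemize}\itemsep 2pt
\item A \emph{hop} $(u,m)\to(v,m)$ is allowed if $uv$ is an edge of $G[A]$ with midpoint
$m$. It costs $w(v)$.
\item A \emph{slide} $(u,p)\to(u,q)$ is allowed if $upq$ is a nondegenerate
counterclockwise triangle. It costs the total prize of the targets that are held by this
triangle and are not covered by $u$. The slide is \emph{outer} if the segment $pq$ lies
in $\partial Q$, and \emph{inner} otherwise.
\end{itemize}
A walk made of such moves is \emph{balanced} if its inner slides can be partitioned into
pairs of the form $(u,p)\to(u,q)$ and $(v,q)\to(v,p)$ so that no two pairs alternate along
the walk. In other words, the pairs are arranged like parentheses. A \emph{circuit} is a
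closed balanced walk in which the triangle of some slide holds $r$. Its \emph{cost} is the
total cost of its moves plus the weight of the sensor in its first state.

The triangles of a circuit may overlap, and its hops may cross each other. Nevertheless,
a circuit pays for every target that it misses.

\begin{lemma}\label{lem:sound}
The set $S$ of sensors in the states of a circuit is connected, and the cost of the
circuit is at least $w(S)+\overline\pi(S)$.
\end{lemma}

\begin{proof}
The hops connect $S$, and together with the first state they cost at least $w(S)$. It
suffices to show that every target $t$ not covered by $S$ is held by the triangle of some slide.

Consider formal sums of directed segments, where $[a,b]=-[b,a]$, and
$[a,m]+[m,b]=[a,b]$ if $m$ lies on $ab$. The \emph{spoke} of a state $(u,p)$ is $[u,p]$.
For each move, take the spoke before the move minus the spoke after it. These differences
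sum to zero, since the walk is closed. For a hop from $u$ to $v$, the difference is
$[u,v]$. For a slide $(u,p)\to(u,q)$, it is the oriented boundary of the triangle $upq$
minus $[p,q]$. The terms $[p,q]$ of the inner slides cancel in pairs. Hence the oriented
boundaries of all the triangles add up to
\[ \Gamma=\sum_{\text{outer slides}}[p,q]\;-\sum_{\text{hops}}[u,v]. \]

All triangles are counterclockwise. So, for a point on none of their sides, the winding
number of $\Gamma$ equals the number of triangles containing the point. On the other hand,
$\Gamma$ is supported on $\partial Q$ and on edges of $G[S]$. By Lemma~\ref{lem:curve}, the
points $r$ and $t$ lie in the same open component of the complement of this support, and
the winding number is constant on that component. Thus $r$ and $t$ are held by equally
many triangles, and this number is at least one.
\end{proof}

\begin{lemma}\label{lem:complete}
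For every connected set $S\subseteq A$, there is a circuit with at most $4n^2$ moves and
cost at most $7w(S)+\overline\pi(S)$.
\end{lemma}

\begin{proof}
Clip the Voronoi diagram of $S$ to $Q$. The cell of each $u\in S$ is a convex polygon with
$u$ in its interior. By (F1) and (F2), the midpoint of each edge $uv$ of $\mst(S)$ lies in
the relative interior of the side shared by the cells of $u$ and $v$. Subdivide that side
at the midpoint. All vertices of the cells now belong to $Z$. Going counterclockwise around
the cell of $u$ gives a closed walk of slides with sensor $u$, and the triangles of all
these walks tile $Q$.

For each edge $uv$ of $\mst(S)$ with midpoint $m$, splice the walks as follows: after the
slide that enters $(u,m)$, hop to $(v,m)$ and continue with the slide that leaves $(v,m)$;
do the same with $u$ and $v$ interchanged. Since $\mst(S)$ is a tree, each splice merges two
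different walks, and the result is one closed walk. Each sensor contributes at most $2n+2$
slides and $n-1$ hops, so there are at most $4n^2$ moves. One of the triangles holds $r$.

Each segment shared by two cells is traversed once in each direction, and we pair the two
corresponding slides. To see that pairs do not alternate, note that $\mst(S)$ is a plane
tree whose edges run along sides of the triangles. Let $\Delta$ be a sufficiently thin
closed neighborhood of this tree, so that $\Delta$ is a topological disk. In the triangle of
each slide $(u,p)\to(u,q)$, draw the median from $u$. Each median crosses $\partial\Delta$
once, and the walk performs the slides in the cyclic order of these crossings. The medians
of two paired slides end at the same point, so they form an arc outside $\Delta$ between two
points of $\partial\Delta$. The arcs of different pairs are disjoint. By the Jordan curve
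theorem, their endpoints do not alternate on $\partial\Delta$. Hence the walk is a circuit.

The hops cost $\ell(\mst(S))\leq6w(S)$, and the first state costs at most $w(S)$. Each target
is held by exactly one triangle, and the sensor of that triangle is nearest to the target
among the sensors of $S$. So the slides cost exactly $\overline\pi(S)$.
\end{proof}

The main result of this section is the following.

\begin{corollary}\label{cor:oracle}
We can find in polynomial time a connected set $S^*\subseteq A$ such that
\[ \pi(S^*)-w(S^*)\geq\pi(S)-7w(S)\quad\text{for every connected set } S\subseteq A. \]
\end{corollary}

\begin{proof}
For every two states, every $j\leq4n^2$, and every bit $b$, we compute a cheapest balanced
walk with $j$ moves from the first state to the second, where $b$ specifies whether some
triangle of the walk holds $r$. A balanced walk is either empty, or a single hop or outer
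slide, or a concatenation of two nonempty balanced walks, or a balanced walk enclosed between
two paired inner slides. Thus each entry is a minimum over polynomially many combinations of
single moves and entries with smaller $j$.

From this table we obtain a cheapest circuit with at most $4n^2$ moves. Let $S^*$ be its set
of sensors. Lemmas~\ref{lem:sound} and~\ref{lem:complete} give
$w(S^*)+\overline\pi(S^*)\leq7w(S)+\overline\pi(S)$ for every connected $S\subseteq A$.
Subtract both sides from the total prize.
\end{proof}

\section{Computing a Fractional Cover}\label{sec:fractional}

We apply Corollary~\ref{cor:oracle} as an approximate separation routine for the dual linear
program, in the manner of Carr and Vempala~\cite{CV02}. We need the following form of the
ellipsoid method~\cite[Ch.~6]{GLS88}. Suppose that a polynomial-time routine, given a rational
point, either accepts it or returns a violated linear inequality whose encoding length obeys a
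fixed polynomial bound. Then in polynomial time we obtain either an accepted point, or a list
of returned inequalities that has no solution.

\begin{lemma}\label{lem:fractional}
Suppose that a target remains and that $W(v)$ is avoidable for every light sensor $v$. Then we
can compute in polynomial time a fractional cover of cost at most $2K\cdot\lp$, given by a list
of its nonzero values.
\end{lemma}

\begin{proof}
For a number $\lambda>0$, consider the following system in the variables $\pi_t$:
\[
\pi\geq0,\qquad \sum_t\pi_t=\lambda,\qquad \pi(X)\leq w(X)\ \text{ for every rooted set } X.
\]
Given $\pi$, our routine first checks nonnegativity and the equation. For each light $v$, it
then computes a set $S_v$ by applying Corollary~\ref{cor:oracle} to $W(v)$. For each heavy $v$,
it puts $S_v=\{v\}$. If the inequality of some $\widehat{S_v}$ is violated, the routine returns
it. Otherwise it accepts $\pi$.

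Suppose that $\pi$ is accepted. By~\eqref{eq:hat}, $\pi(S_v)-w(S_v)\leq2h(v)$ for every $v$
outside the core. By the choice of $S_v$, every piece $P$ of a rooted set $X$ then satisfies
$\pi(P)\leq7w(P)+2h(v_P)$. Lemma~\ref{lem:pieces} gives $\pi(X)\leq\sum_P\pi(P)\leq Kw(X)$.
For an optimal fractional cover $z$, it follows that
\[ \lambda\leq\sum_Xz_X\,\pi(X)\leq K\cdot\lp. \]

Run the ellipsoid method for $\lambda=1,2,4,\ldots$, and stop at the first value for which it
produces a list with no solution. Since $\lp\geq1$, this value satisfies $\lambda\leq2K\cdot\lp$.
Let $\cX$ be the family of rooted sets in the list. The constraints $\pi\geq0$ and
$\pi(X)\leq w(X)$, $X\in\cX$, are preserved when $\pi$ is scaled down, so under these
constraints the maximum of $\sum_t\pi_t$ is less than $\lambda$. By duality, some fractional
cover supported on $\cX$ costs less than $\lambda$. We find it by solving a linear program of
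polynomial size.
\end{proof}

\section{Rounding by Double Sampling}\label{sec:sampling}

The sets in a fractional cover may cross each other many times. However, if loads are small,
then most light pieces in a random sample have no neighbor in another sampled set. We first
show that such pieces behave like points with respect to disks.

Let $\cP$ be a finite family of nonempty sets of sensors, with repetitions allowed. Call $\cP$
\emph{clean} if each member with more than one sensor is disjoint from all other members, and
has a spanning tree in which the diametral disk of every edge contains no third point of
$\bigcup\cP$. Subfamilies of a clean family are clean. The \emph{trace} of a target on $\cP$ is
the set of members that cover it. Equal traces of different targets are counted once.

\begin{lemma}\label{lem:traces}
Let $\cP$ be clean, and let $J\geq2$ be an integer. Every nonempty trace of size at most $J$ can
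be assigned to one of its members so that no member receives more than $(23J)^9$ traces.
\end{lemma}

\begin{proof}
We first show that a clean family with $m$ members has at most $4m$ traces of size two. If such
a trace consists of two copies of one singleton, then these are its only copies, so there are at
most $m$ traces of this kind. For the other traces, take the Delaunay graph of the union of the
family. By (F2), each member induces a connected subgraph. Contracting the distinct members gives
a planar graph with at most $m$ vertices. The points that cover a given target induce a connected
subgraph of the Delaunay graph. So if its trace consists of two different sets, they are adjacent
after the contraction. There are at most $3m$ adjacent pairs.

This bound applies to every subfamily. Since $\binom{10}{2}>40$, the traces shatter no subfamily
of size $10$. By the Sauer--Shelah lemma, there are at most $(s+1)^9$ traces on any subfamily of size $s$.

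Call two members \emph{partners} if they lie in a common trace of size at most $J$, and let $q$ be
the number of pairs of partners. Following Clarkson and Shor~\cite{CS89}, keep each member
independently with probability $1/J$. A pair of partners becomes a trace on the kept subfamily with
probability at least $J^{-2}(1-1/J)^{J-2}\geq1/(eJ^2)$. Hence $q/(eJ^2)\leq4|\cP|/J$, and so
$q\leq11J|\cP|$.

Some member $P$ therefore has at most $22J$ partners. A trace of size at most $J$ that contains $P$
is determined by its restriction to these partners, so there are at most $(22J+1)^9\leq(23J)^9$ such
traces. Assign them to $P$. The traces that do not contain $P$ are also traces on the family with $P$
removed, and we assign them by induction.
\end{proof}

We now fix the constants. Put $M=12K^2$. Choose an integer $C\geq80$ so large that, with $J=10CM$,
\begin{equation}\label{eq:constants}
4C\,(23J)^9\,2^{-C/4}\leq\frac1M.
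\end{equation}
Finally, put $\delta=1/(10C^2M)$.

\begin{lemma}\label{lem:sample}
Let $z$ be a fractional cover with $\load_z(W(v))<\delta$ for every light sensor $v$. Buy each
rooted set $X$ independently with probability at least $\min\{1,Cz_X\}$. Then the expected value of
$\lp$ after the purchase is at most $\cost(z)/(4K)$.
\end{lemma}

\begin{proof}
All weights and pieces in this proof refer to the time before the purchase. For each $X$,
independently create a Poisson number of labeled \emph{copies} of $X$, with mean $2Cz_X$. Declare
each copy \emph{real} or \emph{ghost} by an independent fair coin. The multisets $\cS$ of real copies
and $\cS'$ of ghost copies are independent. In each of them, the multiplicities are independent Poisson
variables with means $Cz_X$. A set $X$ occurs in $\cS$ with probability
$1-e^{-Cz_X}\leq\min\{1,Cz_X\}$, and further purchases can only decrease $\lp$. We may therefore assume
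that exactly the sets in $\cS$ are bought. The ghost copies serve only to construct a cheap fractional
cover of the remaining targets.

\smallskip\noindent\emph{Construction.}
An \emph{item} is a pair $(X,P)$, where $z_X>0$ and $P$ is a piece of $X$. The item is \emph{blocked}
if $P$ is light and some real copy meets $N[P]$. A light piece $P$ lies in $W(v_P)$, so
$\load_z(P)<\delta$. Hence
\begin{equation}\label{eq:blocked}
\Pr[(X,P)\text{ is blocked}]\leq C\delta\leq\frac{1}{2M}.
\end{equation}

Form a family $\cP$ as follows. Each copy, real or ghost, contributes all its heavy pieces. It also
contributes each of its light pieces $P$ for which no other copy meets $N[P]$. This family is clean.
Indeed, a member $P$ with more than one sensor is light. It is disjoint from the other pieces of its
own copy $X$, and from all other copies. It is spanned by a subtree of $\mst(X)$. By (F1), the diametral
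disk of an edge of this subtree contains no third point of $X$. Every sensor in that disk belongs to
$N[P]$, and so to no other copy.

Fix an assignment as in Lemma~\ref{lem:traces} before the coins are tossed; this is possible because
$\cP$ does not depend on them. Call a member of $\cP$ \emph{forced} if, for some trace assigned to it,
the members of that trace come from at least $C/4$ different copies, and all of them come from ghost
copies. Over the coins, a member is forced with probability at most $(23J)^92^{-C/4}$. Let $f(X,P)$ be
the number of copies of $X$ that contribute $P$ as a forced member. By~\eqref{eq:constants},
\begin{equation}\label{eq:forced}
\EE[f(X,P)]\leq2Cz_X\,(23J)^9\,2^{-C/4}\leq\frac{z_X}{2M}.
\end{equation}
For each item, define the following number, which depends only on $\cS$:
\begin{equation}\label{eq:y}
y(X,P)=\frac{z_X}{M}+2z_X\cdot\mathbf{1}[(X,P)\text{ is blocked}]+2\,\EE[f(X,P)\mid\cS].
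\end{equation}
Give the rooted set $\widehat P$ the value $y(X,P)$, adding values when the same set arises more than
once. By~\eqref{eq:blocked} and~\eqref{eq:forced}, $\EE[y(X,P)]\leq3z_X/M$. By~\eqref{eq:hat} and
Lemma~\ref{lem:pieces}(iii), the expected cost of these values is at most
\[
\frac3M\sum_Xz_X\sum_{P\text{ a piece of }X}w(\widehat P)\leq\frac{3K}{M}\,\cost(z)=\frac{\cost(z)}{4K}.
\]

\smallskip\noindent\emph{Feasibility.}
Fix $\cS$ and a target $t$ that no real copy covers. Let $\cA$ be the set of items $(X,P)$ such that $P$
covers $t$. We must show that $\sum_{\cA}y(X,P)\geq1$. If $\sum_{\cA}z_X\geq M$, the first term
of~\eqref{eq:y} suffices. If the sum of $z_X$ over the blocked items of $\cA$ is at least $1/2$, the
second term suffices. Assume that neither is the case.

Let $\cX$ be the family of sets $X$ that have an unblocked item in $\cA$, and choose one such item
$(X,P_X)$ for each of them. By Lemma~\ref{lem:pieces}(ii), every other set in the support of $z$ that
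covers $t$ has a blocked item in $\cA$. Hence
\[ \frac12\leq\sum_{X\in\cX}z_X\leq M. \]
Given $\cS$, each of the following events has probability at most $1/10$.
\begin{enumerate}\itemsep 2pt
\item[(a)] \emph{There are fewer than $C/4$ ghost copies of sets in $\cX$.} Their number is Poisson with
mean $\mu\geq C/2$. By Chebyshev's inequality, the probability is at most $4/\mu\leq8/C$.

\item[(b)] \emph{There is a ghost copy of some $X\in\cX$ such that $P_X$ is light and another ghost copy
meets $N[P_X]$.} The expected number of ordered pairs of distinct ghost copies of $X$ and $Y$ is
$C^2z_Xz_Y$, also when $X=Y$. So the probability is at most
$C^2\delta\sum_{X\in\cX}z_X\leq C^2\delta M$.

\item[(c)] \emph{The ghost copies have, in total, more than $J$ pieces that cover $t$.} The expected number
of such pieces is $C\sum_{\cA}z_X\leq CM=J/10$, and Markov's inequality applies.
\end{enumerate}
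Suppose that none of these events occurs. Every ghost copy of a set $X\in\cX$ contributes $P_X$ to $\cP$,
since $(X,P_X)$ is not blocked and (b) fails. So the trace of $t$ on $\cP$ has members from at least $C/4$
copies. All its members come from ghost copies, because no real copy covers $t$, and there are at most $J$
of them. The member to which this trace is assigned is therefore forced, and it covers $t$. It follows that
$\sum_{\cA}\EE[f(X,P)\mid\cS]\geq7/10$, and the third term of~\eqref{eq:y} suffices.
\end{proof}

It remains to put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the following procedure for every root and return the cheapest result. For the analysis, let $r$
belong to an optimal solution, and let $\opt$ be the weight of that solution. The root costs at most $\opt$.
Let $L_0\leq\opt$ be the value of $\lp$, and $w_0$ the total weight of the sensors, after we pay for $r$.
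We may assume that a target remains, so $w_0\geq1$. We perform $\lceil\log_2w_0\rceil$ rounds, stopping as
soon as no target remains. A round has four steps.
\begin{enumerate}\itemsep 1pt
\item Buy the set given by Lemma~\ref{lem:backbone} for the family of sets that are not avoidable at the
start of the round.
\item Compute a fractional cover $z$ by Lemma~\ref{lem:fractional}.
\item Buy the set given by Lemma~\ref{lem:backbone} for the family $\{A:\load_z(A)\geq\delta\}$.
\item Buy each set $X$ in the support of $z$ independently, with probability $\min\{1,Cz_X\}$ rounded up to
a power of two.
\end{enumerate}
If a target remains after the last round, we buy all of $V$. We return the core, which is a connected cover.
The running time is polynomial in the size of the input.

Consider a round that starts with $\lp=L$. By~\eqref{eq:unavoidable}, Lemma~\ref{lem:backbone} applies in
Step~1 with an optimal fractional cover and load threshold $1$, so this step pays at most $168L$. Afterwards
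the local ball of every light sensor is avoidable, since deleting targets preserves avoidability. Step~2
therefore applies and gives $\cost(z)\leq2KL$. Step~3 pays at most $336KL/\delta$. After it, $z$ is still a
fractional cover, its cost has not increased, and it satisfies the hypothesis of Lemma~\ref{lem:sample}.
Step~4 pays at most $4CKL$ in expectation. Thus the round pays $O(L)$ in expectation, and by
Lemma~\ref{lem:sample} the expected value of $\lp$ at its end is at most $L/2$.

Let $L_i$ be the value of $\lp$ after $i$ rounds, with $L_i=0$ once no target remains. Then
$\EE[L_i]\leq2^{-i}L_0$, so the rounds pay $O(L_0)$ in total in expectation. Since $\lp\geq1$ while a target
remains, the final purchase of $V$ takes place with probability at most $L_0/w_0$. It adds at most $L_0$ to
the expected payment. Hence the expected weight of the output is at most $\opt+O(L_0)=O(\opt)$.
\end{proof}

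\section{Conclusions}\label{sec:conclusion}

We have shown that weighted connected sensor cover has a polynomial-time constant-factor approximation, with
no relation assumed between sensing and communication ranges. The proof also shows that the linear program
over rooted sets has a constant integrality gap. Our argument leaves the following questions unanswered.

\begin{enumerate}\itemsep 2pt
\item Can the algorithm be derandomized? Only Step~4 uses random choices.

\item Is there a constant-factor approximation if the sensing range depends on the sensor instead of the
target? The nearest sensor then no longer decides whether a target is covered.

\item Is there a constant-factor approximation, independent of $R$, for the budgeted problem of Huang, Li, and
Shi~\cite{HLS}, in which a connected set of a given size should cover as many targets as possible?
\end{enumerate}

\end{document}
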